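# Natural automorphisms and higher-order fixed points of parabolic geometries, without homogeneity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gregorovič and Zalabová described the automorphisms of a homogeneous parabolic geometry that act naturally on the distinguished distribution at a fixed point, and restricted them by the harmonic curvature. We remove homogeneity and the assumption that the curvature is nonzero at the fixed point. The main step is a sharp bound on the higher-order isotropy at every point where the curvature vanishes to finite order. We deduce that, for every smooth regular parabolic geometry with simple model algebra, a nontrivial automorphism with trivial derivative at a fixed point forces flatness on an open set having that point in its closure.

## 1. Introduction

### 1.1 Setting

We follow [CS]. Let $\mathfrak g=\mathfrak g_{-k}\oplus\dots\oplus\mathfrak g_k$ be a real semisimple $|k|$-graded Lie algebra with grading element $E$ and with no simple ideal in $\mathfrak g_0$. Put $\mathfrak p=\mathfrak g_{\ge0}$, $\mathfrak p_+=\mathfrak g_{>0}$ and $\mathfrak g_-=\mathfrak g_{<0}$. We assume effectivity, in the form that $P=G_0\ltimes P_+$ acts faithfully on $\mathfrak g$.

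Let $(\pi:\mathcal G\to M,\omega)$ be a smooth regular parabolic geometry of type $(G,P)$ on a connected manifold. Regularity means that the curvature function $\kappa$ takes values in the part of $\Lambda^2\mathfrak p_+\otimes\mathfrak g$ on which $E$ has positive eigenvalues. Normality is assumed only where stated.

Fix $u\in\mathcal G$ and $x=\pi(u)$. A germ $\phi$ of an automorphism fixing $x$ is determined by its *isotropy* $p\in P$, defined by $\phi(u)=up$. These isotropies form a group $A_u$.

Let $s\in Z(G_0)$ and $J=\mathrm{Ad}_s|_{\mathfrak g_{-1}}$. Following [GZ1], $\phi$ has *type $\Sigma_J$* if it acts as $J$ on $T^{-1}_xM$, that is, if $p\in\Sigma_J=sP_+$. It is an *$s$-symmetry* if $p$ is conjugate to $s$ in $P$.

### 1.2 Previous results

**Homogeneous geometries.** For homogeneous regular normal geometries, Gregorovič and Zalabová [GZ1, Theorems 3.7 and 4.1] proved that an automorphism of type $\Sigma_J$ exists only if an $s$-symmetry exists. In a suitable frame, the automorphisms of type $\Sigma_J$ are then the elements $s\exp Z$, where $Z\in\mathfrak p_+$ runs over infinitesimal automorphisms. Using Kruglikov–The [KT1], they showed that these $Z$ are controlled by the simple roots orthogonal to the weights of the nonzero harmonic curvature components [GZ1, Theorem 4.3].

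**Points of nonzero harmonic curvature.** At such points, homogeneity was later removed from the curvature restriction. See [KT2] for infinitesimal automorphisms, and [GZ2, Theorem 1.2] for uniqueness of $s$-symmetries.

**Arbitrary points.** Here the known results depend on the geometry or on the isotropy.

- A flow with trivial derivative at a fixed point forces flatness on an open set for projective [NO], conformal [FM], and almost quaternionic and parabolic contact structures [CM1].
- For normal $|1|$-graded geometries with $\mathfrak g$ simple, Melnick and Neusser [MN] proved that such a flow forces $\kappa(x)=0$. They obtained a flat open set for the two extreme types of isotropy.
- Kruglikov and The [KT2] proved 1-jet determinacy of infinitesimal automorphisms at arbitrary points for non-flat torsion-free geometries, parabolic contact geometries, and several other classes.
- Erickson [E] treated classes of isolated higher-order fixed points without curvature assumptions.
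- Beloshapka and Loboda excluded higher-order fixed points on nonspherical analytic Levi-nondegenerate hypersurfaces. Čap and Melnick asked whether the same holds for partially integrable almost CR structures [CM1, Question 1].

### 1.3 New results

Write $\tilde X=\omega^{-1}(X)$. For a word $a=X_1\cdots X_r$ in the tensor algebra $T(\mathfrak g)$, let $\tilde a=\tilde X_1\circ\dots\circ\tilde X_r$. We grade $T(\mathfrak g)$ and $U(\mathfrak g)$ by the sum of the degrees of the letters.

The derivatives $\tilde a\kappa$, for words of length $r$, form a $P$-equivariant function $D^r\kappa$, which is invariant under automorphisms. We say that $\kappa$ has *finite order* at $x$ if some $D^r\kappa(u)$ is nonzero. This holds at every point of a non-flat real-analytic geometry. Put
$$\mathfrak h_u=\{Z\in\mathfrak p_+ : Z\cdot D^r\kappa(u)=0\text{ for all }r\ge0\}.$$
Then $A_u\cap P_+\subset\exp\mathfrak h_u$ (Lemma 2.2). The *leading term* of $Z\ne0$ is its nonzero component of lowest degree. Let $L_u$ be the span of the leading terms of the elements of $\mathfrak h_u$. Since $\mathfrak h_{up}=\mathrm{Ad}_p^{-1}\mathfrak h_u$, we have $L_{up}=L_u$ for $p\in P_+$.

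Choose simple roots of $\mathfrak g_{\mathbb C}$ adapted to the grading, and let $\Xi$ be the set of those of degree one. For a normal geometry, the complexified harmonic curvature splits into components $\kappa_\mu:\mathcal G\to W_\mu$. Here $W_\mu$ is an irreducible $\mathfrak g_0$-module of lowest weight $-\mu$ on which $\mathfrak p_+$ acts trivially.

The *weighted order* $d_\mu(u)\in\{0,1,\dots,\infty\}$ is the least $d\ge 0$ such that $\tilde a\kappa_\mu(u)\neq0$ for some word $a$ of degree $-d$. Define
$$I_u=\{\alpha\in\Xi:\ 0\le\langle\mu,\alpha^\vee\rangle\le 3d_\mu(u)\text{ for every }\mu\text{ with }d_\mu(u)<\infty\}.$$
Let $\mathfrak n_u$ consist of the elements of $\mathfrak p_+$ whose root expansion involves only roots $\beta$ with $\operatorname{supp}\beta\cap\Xi\subset I_u$.

**Theorem 1 (curvature restriction at every point).**

(a) If $\kappa$ has finite order at $x$, then $\mathfrak g_{\le0}+L_u$ lies in a proper subalgebra of $\mathfrak g$. In that case $L_u\cap\mathfrak g_k=0$ if $\mathfrak g$ is simple, and $L_u=0$ if $\mathfrak p$ is a maximal subalgebra.

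(b) If the geometry is normal, then $L_u\subset\mathfrak n_u$.

If $\kappa_\mu(u)\ne0$, then $d_\mu(u)=0$, and (b) gives the known condition $\langle\mu,\alpha^\vee\rangle=0$. That condition is false at zeros of $\kappa_\mu$. The bound $\mathfrak n_u$ is attained for every split simple $\mathfrak g$ of rank at least 3, every $\mathfrak p$ and every $\mu$ of positive homogeneity (Proposition 7.1).

**Theorem 2 (natural automorphisms).** Let $s\in Z(G_0)$ and $J=\mathrm{Ad}_s|_{\mathfrak g_{-1}}$.

(a) If $\mathrm{Ad}_s$ fixes no nonzero vector of $L_u$, then every automorphism of type $\Sigma_J$ at $x$ is itself an $s$-symmetry.

(b) If $\mathrm{Ad}_s$ fixes $L_u$ pointwise, then there is at most one $s$-symmetry at $x$.

(c) If $\mathfrak p$ is maximal and $\kappa$ has finite order at $x$, then automorphisms fixing $x$ are determined by their action on $T_x^{-1}M$. There is then at most one of type $\Sigma_J$, and it is an $s$-symmetry.

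(d) There is an open dense set $M'\subset M$ with the following property. If $x\in M'$ admits a germ of type $\Sigma_J$, then $A_u\cap\Sigma_J=s\exp\mathfrak h_u$ for a suitable frame $u$ over $x$. In particular, there is a germ of an $s$-symmetry at $x$. One can take $M'=M$ if the geometry is real-analytic or locally homogeneous.

Parts (a)–(c) apply to germs and to global automorphisms alike. For normal geometries, it suffices to check the hypotheses of (a) and (b) on $\mathfrak n_u$. Part (c) extends the Beloshapka–Loboda theorem to all maximal parabolics, and it answers [CM1, Question 1] negatively in the analytic category. Part (d) uses only classical tools. Its conclusion can fail at some points of a smooth geometry, even if $\kappa$ vanishes nowhere (Proposition 7.2).

The next theorem needs no assumption on the order of $\kappa$.

**Theorem 3 (flatness).** Let $\mathfrak g$ be simple. Let $\phi$ be a local automorphism fixing $x$ such that $\{(T_x\phi)^n:n\in\mathbb Z\}$ is bounded. Then at least one of the following holds.

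1. In some frame, the isotropy of $\phi$ lies in a compact subgroup of $G_0$.
2. The geometry is flat on an open set whose closure contains $x$.

In particular, the second alternative holds if $T_x\phi=\mathrm{id}$ and the germ of $\phi$ is nontrivial.

There is no restriction on the grading, the torsion or the type of the isotropy. Normality is not needed, and $\phi$ need not belong to a flow. One cannot conclude flatness on a whole neighbourhood of $x$ [Fr, §6], and the statement fails for structures of class $C^1$ [CM2].

**Corollary 4.** Let $\mathfrak g$ be simple, and suppose that $x$ is not in the closure of a flat open set. Then automorphisms are determined by their 1-jet at $x$. If $k=1$, the conclusions of Theorem 2(c) hold at $x$. If $k=2$, every automorphism of type $\Sigma_{-\mathrm{id}}$ at $x$ is an involution.

## 2. Algebraic preliminaries

The first lemma is essentially [GZ1, Lemma 3.3].

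**Lemma 2.1.** Let $c\in G_0$ with $\mathrm{Ad}_c$ semisimple. Every element of $cP_+$ is $P_+$-conjugate to some $ce^Z$ with $\mathrm{Ad}_cZ=Z$.

*Proof.* For $Y\in\mathfrak g_i$, $i\geq1$, we have $e^{-Y}ce^Ze^Y=ce^{Z'}$ with
$$Z'\equiv Z+(1-\mathrm{Ad}_c^{-1})Y \mod \mathfrak g_{>i}.$$
By semisimplicity, we can choose $Y$ so that the degree $i$ component of $Z'$ is fixed by $c$. Do this for $i=1,\dots,k$. ∎

The lemma applies to every $s\in Z(G_0)$. Indeed, $\mathrm{Ad}_s$ fixes a Cartan subalgebra pointwise, so it acts by a scalar on each complex root space.

**Lemma 2.2.** If $c$ and $Z$ are as in Lemma 2.1 and $ce^Z\in A_u$, then $Z\in\mathfrak h_u$.

*Proof.* The element $ce^Z$ fixes each tensor $D^r\kappa(u)$. In the corresponding representation, $c$ and $e^Z$ are its semisimple and unipotent Jordan parts. So $e^Z$ fixes $D^r\kappa(u)$, and its logarithm annihilates it. ∎

**Lemma 2.3.** Let $\mathfrak g$ be simple.

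(i) Any nonzero $Z\in\mathfrak g_k$ generates $\mathfrak g$ together with $\mathfrak g_{\le0}$.

(ii) An element of $\mathfrak p_+$ acts trivially on $\mathfrak g/\mathfrak p$ if and only if it lies in $\mathfrak g_k$.

*Proof.* Suppose that $0\ne Z\in\mathfrak g_j$ commutes with $\mathfrak p_+$. By the Poincaré–Birkhoff–Witt theorem (PBW), the ideal it generates is $U(\mathfrak g_{\le0})\cdot Z$. This ideal is $\mathfrak g$. That proves (i), and also shows that $j=k$.

Now let $Z\in\mathfrak p_+$ act trivially on $\mathfrak g/\mathfrak p$, with leading term $Z_j$. Then $[Z_j,\mathfrak g_{-j-1}]=0$. Invariance of the Killing form gives $[Z_j,\mathfrak g_1]=0$. Since $\mathfrak g_1$ generates $\mathfrak p_+$, we get $j=k$. The converse is clear. ∎

The next lemma is due to Fernando [Fe] and Kac [Ka].

**Lemma 2.4.** Let $N$ be a module over a finite-dimensional real or complex Lie algebra. The elements acting locally finitely on $N$ form a subalgebra $\mathfrak r$, and $U(\mathfrak r)v$ is finite-dimensional for every $v\in N$.

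*Proof.* Let $R$ be the set of these elements, and let $\mathfrak r$ be its span. For $X\in R$, the operator $e^{tX}$ is defined on $N$, and $e^{tX}Ye^{-tX}=e^{t\operatorname{ad}X}Y$ as operators on $N$. Hence $e^{t\operatorname{ad}X}R=R$. Differentiating shows that $\mathfrak r$ is a subalgebra. PBW, applied to a basis of $\mathfrak r$ chosen in $R$, shows that $U(\mathfrak r)v$ is finite-dimensional. Thus $R=\mathfrak r$. ∎

We use this together with the following observation:

$(*)$ If $N=U(\mathfrak g)f$, $\operatorname{ad}Z$ is nilpotent and $Zf=0$, then $Z$ acts locally nilpotently on $N$.

Indeed, $Z^n(af)=((\operatorname{ad}Z)^na)f$ for $a\in U(\mathfrak g)$.

## 3. The leading part of a jet

The fields $\tilde X$ do not form a representation of $\mathfrak g$, since
$$[\tilde X,\tilde Y]=\widetilde{[X,Y]}-\omega^{-1}(\kappa(X,Y)).\tag{1}$$
We show that regularity makes the curvature term disappear on the leading part of a jet.

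Let $W=\bigoplus_{l\ge l_0}W_l$ be a finite-dimensional $\mathfrak p$-module, where $E$ acts on $W_l$ by the integer $l$. Let $C_m$ be the space of linear maps $f:U(\mathfrak g)\to W$ such that
$$f(aA)=-A\cdot f(a)\quad(A\in\mathfrak p),\qquad f(a)\in W_{m+\deg a}\quad(a\text{ homogeneous}).$$
The formula $(Xf)(a)=-f(Xa)$ makes $C(W)=\bigoplus_m C_m$ a $\mathfrak g$-module, with $\mathfrak g_iC_m\subset C_{m+i}$.

Since $Ea=aE+(\deg a)a$, the element $E$ acts on $C_m$ by $m$. By PBW, restriction to $U(\mathfrak g_-)$ is a $\mathfrak g_0$-equivariant injection
$$C_m\hookrightarrow\bigoplus_{d\ge0}\operatorname{Hom}\big(U(\mathfrak g_-)_{-d},W_{m-d}\big).\tag{2}$$
So each $C_m$ is finite-dimensional, and $C_m=0$ for $m<l_0$. In particular, $\mathfrak g_{\le0}$ acts locally finitely on $C(W)$.

Let $\sigma:\mathcal G\to W$ be a smooth function with $\tilde A\sigma=-A\cdot\sigma$ for all $A\in\mathfrak p$.

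**Lemma 3.1.** For a homogeneous word $a$, the function $\tilde a\sigma$ takes values in $W_{\ge l_0+\deg a}$.

*Proof.* The curvature term in (1) vanishes if $X\in\mathfrak p$. So we can move the letters in $\mathfrak p$ to the right, and write $\tilde a$ as a sum of operators $\tilde b\tilde c$ with $b\in T(\mathfrak g_-)$, $c\in T(\mathfrak p)$ and $\deg b+\deg c=\deg a$. Then $\deg c\ge\deg a$. The function $\tilde c\sigma$ takes values in $W_{\ge l_0+\deg c}$, and so do all its derivatives. ∎

For homogeneous $a$, let $\theta_m(a)$ be the component of $\tilde a\sigma(u)$ in $W_{m+\deg a}$. By Lemma 3.1, $\theta_m=0$ for $m<l_0$.

**Proposition 3.2.** Suppose that the infinite jet of $\sigma$ at $u$ is nonzero. Let $m$ be minimal with $\theta_m\ne0$, and put $f=\theta_m$.

(i) The map $f$ factors through $U(\mathfrak g)$ and lies in $C_m$.

(ii) Suppose that $0\neq Z\in\mathfrak p_+$ satisfies $\tilde Z\tilde a\sigma(u)=0$ for all $a$. Then its leading term $Z_j$ satisfies $Z_jf=0$.

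*Proof.* By minimality of $m$,
$$\tilde a\sigma(u)\in W_{\ge m+\deg a}\quad\text{for all homogeneous }a.\tag{3}$$

(i) Take homogeneous $X,Y\in\mathfrak g$ and homogeneous words $a,b$, and put $i=\deg(aXYb)$. Write $\kappa(X,Y)=\sum_t\kappa^te_t$ in a homogeneous basis of $\mathfrak g$. By (1) and the Leibniz rule,
$$\tilde a\big(\tilde X\tilde Y-\tilde Y\tilde X-\widetilde{[X,Y]}\big)\tilde b\,\sigma=-\sum_t\sum_{(a',a'')}(\tilde a'\kappa^t)\;\tilde a''\tilde e_t\tilde b\,\sigma,\tag{4}$$
where $(a',a'')$ runs over pairs of complementary subwords of $a$.

By regularity, Lemma 3.1 applies to $\kappa$ with $l_0=1$. It shows that $\tilde a'\kappa^t$ vanishes unless
$$\deg e_t\ge\deg a'+\deg X+\deg Y+1.$$
When this inequality holds, $\deg(a''e_tb)\ge i+1$. By (3), the value of (4) at $u$ therefore lies in $W_{\ge m+i+1}$. Its component in $W_{m+i}$ is $f(a(XY-YX-[X,Y])b)$, which must be zero.

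So $f$ factors through $U(\mathfrak g)$. The identity $f(aA)=-A\cdot f(a)$ follows from $\tilde A\sigma=-A\cdot\sigma$.

(ii) Take the component of $\tilde Z\tilde a\sigma(u)=0$ in $W_{m+j+\deg a}$. By (3), the components of $Z$ of degree greater than $j$ do not contribute. Hence $f(Z_ja)=0$. ∎

By equivariance, $Z\in\mathfrak h_u$ means that $\tilde Z\tilde a\kappa(u)=0$ for all $a$. The same then holds for $\kappa_\mu$, which is the image of $\kappa$ under a fixed $\mathfrak p$-equivariant linear map. So for $\sigma=\kappa$ and for $\sigma=\kappa_\mu$, Proposition 3.2 gives
$$L_u\cdot f=0.\tag{5}$$

## 4. Proof of Theorem 1

### Part (a)

Apply Proposition 3.2 to $\sigma=\kappa$, with $W=(\Lambda^2\mathfrak p_+\otimes\mathfrak g)_{\ge1}$. Let $N=U(\mathfrak g)f\neq0$. By (5), $(*)$ and Lemma 2.4, the elements acting locally finitely on $N$ form a subalgebra $\mathfrak r\supset\mathfrak g_{\le0}+L_u$.

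Suppose that $\mathfrak r=\mathfrak g$. Then $N$ is finite-dimensional. As $E\in[\mathfrak g,\mathfrak g]$, its trace on $N$ is zero. But all eigenvalues of $E$ on $C(W)$ are at least 1. This is a contradiction, so $\mathfrak r$ is proper.

If $\mathfrak g$ is simple, Lemma 2.3(i) gives $L_u\cap\mathfrak g_k=0$. If $\mathfrak p$ is maximal, so is $\mathfrak g_{\le0}$, which is its image under a suitable Cartan involution. Hence $L_u=0$ in that case.

### Part (b)

Fix $\mu$ with $d=d_\mu(u)<\infty$, and let $E$ act on $W_\mu$ by $l$. Proposition 3.2 gives a nonzero $f\in C_{l+d}$ in the $\mathfrak g_{\mathbb C}$-module $C(W_\mu)$, and $f$ satisfies (5).

Let $Z\in L_u$, and let $\alpha\in\Xi$ lie in the support of some root occurring in $Z$. We must prove that $0\le\langle\mu,\alpha^\vee\rangle\le3d$.

*Reduction to weight vectors.* Order the weights lexicographically by their simple-root coordinates, starting with the coordinate of $\alpha$. Since $Zf=0$, the top weight component of $Z$ annihilates the top weight component of $f$. So we may replace $f$ by a nonzero weight vector in $C_{l+d}$ satisfying $e_\beta f=0$, where $e_\beta$ is a root vector, $\beta>0$ and $\alpha\in\operatorname{supp}\beta$.

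The reflection in a simple root $\gamma\notin\Xi$ is represented by $\exp(e_\gamma)\exp(-e_{-\gamma})\exp(e_\gamma)$. This acts compatibly on $\mathfrak g_{\mathbb C}$ and on $C(W_\mu)$. It preserves degrees and the coefficient of $\alpha$ in $\beta$. Applying such reflections, we may also assume that
$$\langle\gamma,\beta^\vee\rangle\le0\quad\text{for all simple }\gamma\notin\Xi.\tag{6}$$

*The lower bound.* Let $N=U(\mathfrak g_{\mathbb C})f$. By $(*)$ and Lemma 2.4, the elements acting locally finitely on $N$ form a subalgebra containing $e_\beta$ and the negative Borel subalgebra. It is therefore parabolic, and it contains $e_\gamma$ for every $\gamma\in\operatorname{supp}\beta$.

By (2), there are homogeneous $X_1,\dots,X_r\in\mathfrak g_-$ of total degree $-d$ with $f(X_1\cdots X_r)\ne0$. Then $X_r\cdots X_1f$ is a nonzero element of $N\cap C_l$. By (2) and irreducibility, $N\cap C_l\cong W_\mu$. This subspace is annihilated by $\mathfrak g_-$.

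So $N$ contains a nonzero vector of weight $-\mu$ that is annihilated by all negative root vectors. The representation theory of $\mathfrak{sl}_2$ gives
$$\langle\mu,\gamma^\vee\rangle\ge0\quad\text{for all }\gamma\in\operatorname{supp}\beta.$$
The coroot $\beta^\vee$ is a combination of these $\gamma^\vee$ with positive integer coefficients. Hence
$$0\le\langle\mu,\alpha^\vee\rangle\le\langle\mu,\beta^\vee\rangle.$$

*The upper bound.* By (2), the weight of $f$ is $-\mu+\sum_\gamma n_\gamma\gamma$, where the sum runs over the simple roots, $n_\gamma\ge0$, and $\sum_{\gamma\in\Xi}n_\gamma=d$. Since $e_\beta f=0$ and $e_{-\beta}$ acts nilpotently on $f$, this weight pairs nonnegatively with $\beta^\vee$. Cartan integers are at most 3, so (6) gives
$$\langle\mu,\beta^\vee\rangle\le\sum_\gamma n_\gamma\langle\gamma,\beta^\vee\rangle\le3d.\qquad∎$$

## 5. Proof of Theorem 2

Changing the frame by an element of $P_+$ does not change $L_u$.

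**(a)** By Lemma 2.1, we may assume that the isotropy is $se^Z$ with $\mathrm{Ad}_sZ=Z$. By Lemma 2.2, $Z\in\mathfrak h_u$. If $Z\ne0$, its leading term is a nonzero vector of $L_u$ fixed by $s$. Hence $Z=0$.

**(b)** Since $s$ is central in $G_0$, its $P$-conjugates are $P_+$-conjugates. So we may assume that two $s$-symmetries have isotropies $s$ and $e^{-Y}se^Y$, with $Y\in\mathfrak p_+$.

If the leading term $Y_i$ of $Y$ is fixed by $s$, replace $e^Y$ by $e^{-Y_i}e^Y$. This does not change $e^{-Y}se^Y$, and it raises the leading degree. If the two symmetries are distinct, we eventually reach a leading term $Y_i$ that is not fixed by $s$.

Then $s^{-1}e^{-Y}se^Y=e^Z\in A_u$, where $Z$ has leading term $(1-\mathrm{Ad}_s^{-1})Y_i\ne0$. This vector lies in $L_u$, so it is fixed by $s$. That contradicts the semisimplicity of $\mathrm{Ad}_s$.

**(c)** Theorem 1(a) gives $L_u=0$, so $A_u\cap P_+$ is trivial. The kernel of the action of $P$ on $\mathfrak g_{\ge-1}/\mathfrak p$ is $P_+$, which proves the first assertion. The rest follows from (a).

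**(d)** We use the classical Frobenius argument for infinitesimal automorphisms; see [Me, Pe]. For completeness we recall it.

Let $\mathcal F$ be the linear span of the scalar components of all $D^r\kappa$. Let $\mathcal K\subset T\mathcal G$ be the common kernel of the differentials $dh$, $h\in\mathcal F$. The function $\dim\mathcal K$ is upper semicontinuous and $P$-invariant. It is therefore locally constant over an open dense set $M'$, and $M'=M$ in the locally homogeneous case. In the analytic case we set $M'=M$ instead.

Define a linear connection on $T\mathcal G$ by $\nabla_{\tilde X}\xi=[\tilde X,\xi]$. Using (1), we find
$$R(\tilde X,\tilde Y)\xi=\omega^{-1}\big(\xi\cdot\kappa(X,Y)\big),\qquad\nabla_{\tilde X}dh=d(\tilde Xh).$$
In particular, the curvature $R$ annihilates $\mathcal K$. We claim that over $M'$ every vector of $\mathcal K_u$ extends to a local parallel field.

Where $\dim\mathcal K$ is locally constant, $\mathcal K$ is a parallel flat subbundle, and the claim follows. In the analytic case, extend the vector to a field $\xi$ by parallel transport along the integral curves of the fields $\tilde X$ through $u$. Along such a curve, the $r$-th derivative of $\xi h$ is $\xi(\tilde X^rh)$, which vanishes at $u$ for $h\in\mathcal F$. By analyticity, $\xi$ takes values in $\mathcal K$. A radially parallel field annihilated by the curvature is parallel, which proves the claim.

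A parallel field commutes with all $\tilde X$. It therefore extends by right translations to an infinitesimal automorphism over a neighbourhood of $x$. Apply this to $\tilde Z(u)$ for $Z\in\mathfrak h_u$. The resulting field vanishes at $x$ on $M$, and its time-one flow has isotropy $e^Z$. Thus $A_u\cap P_+=\exp\mathfrak h_u$ over $M'$.

Given a germ of type $\Sigma_J$, choose $u$ so that its isotropy is $se^Z$ with $\mathrm{Ad}_sZ=Z$. By Lemma 2.2, $Z\in\mathfrak h_u$, so $e^Z\in A_u$. Hence $s\in A_u$, and $A_u\cap sP_+=s\exp\mathfrak h_u$. ∎

## 6. Proof of Theorem 3

We use the $\mathfrak{sl}_2$ holonomy computation and the propagation of holonomy from [NO, FM, CM1]. The new input is Theorem 1(a). It makes $\kappa$ vanish to infinite order on the attracting set, and this outweighs the polynomial growth of the holonomy.

Write $\exp(v,X)$ for the time-one flow of $\tilde X$ starting at $v$. Then
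$$\exp(vp,X)=\exp(v,\mathrm{Ad}_pX)\,p.$$
Also, $\phi(\exp(v,X))=\exp(\phi(v),X)$ whenever the flow line lies over the domain $U$ of $\phi$.

**Step 0: reduction.** Let $c$ be the $G_0$-part of the isotropy. The map $\mathrm{Ad}_c|_{\mathfrak g_-}$ is the associated graded of $T_x\phi$, so its integer powers are bounded. The same holds on $\mathfrak p_+$ by duality, and then on $\mathfrak g$, which these subalgebras generate. The group $P$ is closed in $GL(\mathfrak g)$, being open in the group of filtration-preserving automorphisms. So $K=\overline{\langle c\rangle}\subset G_0$ is compact, and $\mathrm{Ad}_c$ is semisimple.

By Lemma 2.1, we can choose $u$ with $\phi(u)=uce^Z$ and $\mathrm{Ad}_cZ=Z$. The unipotent element $e^Z$ has bounded powers on $\mathfrak g/\mathfrak p$, so it acts trivially there. By Lemma 2.3(ii), $Z\in\mathfrak g_k$. If $Z=0$, the first alternative holds. Assume from now on that $Z\ne0$.

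By the graded Jacobson–Morozov theorem, there are $Y\in\mathfrak g_{-k}$ and $H=[Z,Y]\in\mathfrak g_0$ with $[H,Z]=2Z$ and $[H,Y]=-2Y$. Since $[Y,\mathfrak g_-]=0$, the space $\mathfrak g_-$ is spanned by lowest weight vectors for this triple. Consequently:

- the eigenvalues of $\operatorname{ad}H$ on $\mathfrak g_-$ are nonpositive integers;
- for $X\in\mathfrak g_-$, the component $X^0$ of $X$ in $\ker\operatorname{ad}H$ commutes with $Z$.

Fix a $K$-invariant norm on $\mathfrak g$ and a Riemannian metric on $\mathcal G$. Choose a compact neighbourhood $\Omega$ of $uK$ and $r>0$ such that $\exp(v,X)$ is defined and lies over $U$ for all $v\in\Omega$ and $|X|\le r$.

**Step 1: infinite-order vanishing.** Consider the compact set
$$S=\{\exp(ub,X): b\in K,\ X\in\mathfrak g,\ [Z,X]=0,\ |X|\le r\}.$$
For such $b$ and $X$, we have $\phi(\exp(ub,X))=\exp(ucb,X)e^Z$. So for $v\in S$ and $n\ge0$, the iterate $\phi^n(v)$ is defined and lies in $Se^{nZ}$.

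By invariance and equivariance, $e^{nZ}\cdot D^l\kappa(v)$ lies in the compact set $D^l\kappa(S)$ for each $l$. It is a polynomial in $n$, so it is constant. Thus $Z\in\mathfrak h_v\cap\mathfrak g_k$.

By Theorem 1(a), $\kappa$ vanishes to infinite order at every point of $S$. Taylor's theorem and compactness give, for every $N$,
$$|\kappa(w)|\le C_N\operatorname{dist}(w,S)^N\quad\text{for }w\text{ near }S.\tag{7}$$

**Step 2: a contracted curve.** For $t,\tau\ge0$, put
$$p_t(\tau)=e^{\log(1+t\tau)H}\,e^{\frac{t}{1+t\tau}Z}.$$
Matrix multiplication in $SL_2(\mathbb R)$ gives $e^{tZ}e^{\tau Y}=e^{\frac{\tau}{1+t\tau}Y}p_t(\tau)$.

Take any $\varepsilon>0$ such that $\exp(uK,[0,\varepsilon]Y)\subset\Omega$. For $v\in uK$ and $0\le\tau\le\varepsilon$, we have
$$\exp(ve^{tZ},\tau Y)=\exp\Big(v,\frac{\tau}{1+t\tau}Y\Big)\,p_t(\tau).\tag{8}$$
Indeed, the right side starts at $ve^{tZ}$, and differentiating the matrix identity shows that $\omega$ takes the value $Y$ on its velocity.

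The curves (8) lie over $U$. By induction, $\phi^n$ is defined along $\exp(u,[0,\varepsilon]Y)$ and maps $\exp(u,\tau Y)$ to $\exp(uc^ne^{nZ},\tau Y)$. Put
$$v_n=\exp(u,\varepsilon Y)\,e^{-\frac{n}{1+n\varepsilon}Z},\qquad u_n=\exp\Big(uc^n,\frac{\varepsilon}{1+n\varepsilon}Y\Big),\qquad a_n=e^{\log(1+n\varepsilon)H}.$$
Then (8) gives
$$\phi^n(v_n)=u_na_n.$$
The points $v_n$ lie in a compact subset $B$ of the fibre over $y_\varepsilon=\pi\exp(u,\varepsilon Y)$.

**Step 3: all iterates are defined near $y_\varepsilon$.** The maps $\mathrm{Ad}_{a_n}|_{\mathfrak g_-}$ are uniformly bounded. Choose $\delta>0$ such that, for all $X\in\mathfrak g_-$ with $|X|\le\delta$, the point $\exp(v,X)$ is defined for $v\in B$, and $|\mathrm{Ad}_{a_n}X|\le r$ for all $n$. Letting $n\to\infty$ gives $|X^0|\le r$ as well.

Consider the charts $\chi_v(X)=\pi\exp(v,X)$, for $v\in B$ and small $X\in\mathfrak g_-$. In fixed coordinates centred at $y_\varepsilon$, we have $\chi_v(X)=\ell_vX+O(|X|^2)$, where the $\ell_v$ form a compact set of linear isomorphisms. Therefore
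$$\frac{d}{d\tau}|\chi_v(\tau X)|^2=2\tau|\ell_vX|^2+O(\tau^2|X|^3)\ge0$$
for $0\le\tau\le1$ and small $X$, uniformly in $v$.

So a sufficiently small open coordinate ball $V\subset U$ about $y_\varepsilon$ has the following property. For every $y\in V$ and every $n$, there is $X_n\in\mathfrak g_-$ with
$$|X_n|\le\delta,\qquad\chi_{v_n}(X_n)=y,\qquad\chi_{v_n}([0,1]X_n)\subset V.$$

Suppose that $\phi^n$ is defined over $V$. Then
$$\phi^n(\exp(v_n,X_n))=w_na_n,\qquad\text{where } w_n=\exp(u_n,\mathrm{Ad}_{a_n}X_n).\tag{9}$$
The point $w_n$ lies over $U$, so $\phi^{n+1}$ is defined over $V$. By induction, (9) holds for all $n$.

**Step 4: flatness on $V$.** Fix $y\in V$. We have $\operatorname{dist}(u_n,uc^n)=O(1/n)$ and $|\mathrm{Ad}_{a_n}X_n-X_n^0|=O(1/n)$. Since $\exp(uc^n,X_n^0)\in S$, it follows that $\operatorname{dist}(w_n,S)=O(1/n)$.

The operator $a_n^{-1}$ has norm $O(n^C)$ on $\Lambda^2\mathfrak p_+\otimes\mathfrak g$, for some fixed $C$. By (9) and (7) with $N>C$,
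$$\kappa(\exp(v_n,X_n))=a_n^{-1}\cdot\kappa(w_n)=O(n^{C-N})\longrightarrow0.$$
The points $\exp(v_n,X_n)$ lie in a compact subset of the fibre over $y$. So $\kappa$ vanishes at an accumulation point of this sequence, and hence on the whole fibre.

Thus $V$ is flat. As $y_\varepsilon\to x$ for $\varepsilon\to0$, the union of these sets $V$ has $x$ in its closure.

Finally, if $T_x\phi=\mathrm{id}$, then $c=1$. So $Z\ne0$ unless the germ of $\phi$ is trivial. ∎

**Proof of Corollary 4.** If two automorphisms $\phi,\psi$ have the same 1-jet at $x$, apply Theorem 3 to $\psi^{-1}\phi$.

For the other assertions, write the isotropy of an automorphism of type $\Sigma_J$ as $se^Z$ with $\mathrm{Ad}_sZ=Z$.

Let $k=1$. Then $\mathfrak g_1$ is an irreducible $\mathfrak g_0$-module. If $Z\ne0$, then $s$ fixes all of $\mathfrak g_1$, so $s=1$. This contradicts 1-jet determinacy.

Let $k=2$ and $J=-\mathrm{id}$. Then $s$ acts on $\mathfrak g_i$ by $(-1)^i$, so $Z\in\mathfrak g_2$. The square of the automorphism has isotropy $e^{2Z}$, hence trivial derivative at $x$. It is therefore the identity. ∎

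## 7. Sharpness

**Proposition 7.1.** Let $\mathfrak g$ be split simple of rank at least 3, let $P$ be connected, and let $W_\mu$ be a harmonic curvature module of positive homogeneity. There are an analytic regular normal geometry and a frame $u$ such that
$$d_\mu(u)<\infty,\qquad I_u=\{\alpha\in\Xi:\langle\mu,\alpha^\vee\rangle\ge0\},\qquad A_u\cap P_+=\exp\mathfrak n_u.$$

*Proof.* We take a correspondence space over the model of [KT1, §4.1].

Kostant's theorem [CS, §3.3] gives $\mu=w(\lambda+\rho)-\rho$, where $\lambda$ is the highest root, $\rho$ is half the sum of the positive roots, and $w=s_is_j$ has length two. Put $\beta_1=\alpha_i$ and $\beta_2=s_i\alpha_j$. Let $\Xi'\subset\Xi$ be the set of simple roots $\alpha$ with $\langle\mu,\alpha^\vee\rangle<0$. These are exactly the simple roots among $\beta_1,\beta_2$.

Kostant's theorem also says that
$$\psi=e_{\beta_1}\wedge e_{\beta_2}\otimes e_{-w\lambda}$$
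is a harmonic lowest weight vector for every standard parabolic whose set of crossed roots contains $\Xi'$. Let $\mathfrak q\supset\mathfrak p$ be the parabolic defined by $\Xi'$. Let $\mathfrak l$ be its Levi factor, and $Q\subset\operatorname{Aut}(\mathfrak g)$ its connected group. Write $\mathfrak u_\pm$ for the sums of the positive and of the negative root spaces.

The root $w\lambda$ has a positive coefficient at a third simple root. So it is positive and different from $\beta_1,\beta_2$. Hence $\psi$ is a 2-cocycle on $\mathfrak u_-$ with values in $\mathfrak u_-$, and $\psi(\psi(\cdot,\cdot),\cdot)=0$. It follows that $[\ ,\ ]-\psi$ defines a Lie algebra $\mathfrak f$ on the vector space $\mathfrak u_-$.

The weight $-\mu=\beta_1+\beta_2-w\lambda$ has a negative simple-root coefficient. By positive homogeneity it also has a positive one. So it vanishes on some strictly dominant element of the Cartan subalgebra. This element grades $\mathfrak f$ negatively, so $\mathfrak f$ is nilpotent.

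Let $F$ be the simply connected group of $\mathfrak f$. The cochain $\psi$ vanishes when one argument lies in $\mathfrak u_-\cap\mathfrak l$. So the closed subgroup $F_0=\exp(\mathfrak u_-\cap\mathfrak l)$ of $F$ is also a subgroup of $Q$, and the linear inclusion $\mathfrak f\to\mathfrak g$ is $F_0$-equivariant. By [CS, §§1.5.15–1.5.16], these data define an $F$-invariant analytic Cartan connection on $\mathcal G=F\times_{F_0}Q$, with $\kappa(u_0)=\psi$ at the base frame $u_0$.

Regard $\mathcal G\to\mathcal G/P$ as a geometry of type $(G,P)$. Its curvature takes values in
$$U(\mathfrak q)\psi=U(\mathfrak u_+)\psi\subset U(\mathfrak p)\psi,$$
so it is regular and normal. As $\mathcal G$ is connected and $\kappa_\mu(u_0)\ne0$, analyticity gives $d_\mu<\infty$ everywhere. In particular, $I_u\subset\Xi\setminus\Xi'$ and $\mathfrak n_u\subset\mathfrak l\cap\mathfrak p_+$ for every $u$.

Let $q\in Q$ represent the longest element of the Weyl group of $\mathfrak l$, and take $u=u_0q$. Then
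$$A_u\supset q^{-1}F_0q=\exp(\mathfrak u_+\cap\mathfrak l)\supset\exp(\mathfrak l\cap\mathfrak p_+).$$
By Theorem 1(b), $\dim\mathfrak h_u=\dim L_u\le\dim\mathfrak n_u$. Hence $\mathfrak h_u=\mathfrak n_u=\mathfrak l\cap\mathfrak p_+$, and all assertions follow. ∎

For example, take $\mathfrak g=\mathfrak{sl}(4,\mathbb R)$, $\Xi=\{\alpha_1,\alpha_3\}$ and $w=s_1s_2$. Then $\mu=(-4,1,2)$ in the basis of fundamental weights. No root of $\Xi$ is orthogonal to $\mu$, yet $A_u\cap P_+$ has dimension two.

**Proposition 7.2.** There is a smooth regular normal geometry of type $(PGL(5,\mathbb R),P_{1,2})$, with nowhere vanishing $\kappa$, which has a global automorphism of type $\Sigma_J$ at a point $x$ but no germ of an $s$-symmetry at $x$. Here $s=\operatorname{diag}(-1,1,1,1,1)$.

*Proof.* Choose a smooth 2-periodic function $h$, supported in $2\mathbb Z+[-\frac14,\frac14]$, with $h'(0)\ne0$. Define a smooth function by
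$$g(t,y)=\begin{cases}e^{-1/t^2}h(y/t),&t>0,\\0,&t=0,\\-e^{-1/t^2}h(y/t-1),&t<0.\end{cases}$$
It satisfies $g(-t,-y-t)=-g(t,y)$.

On $\mathbb R^4$ with coordinates $(t,y,z_1,z_2)$, take the torsion-free connection with
$$\nabla_{\partial_t}\partial_t=g\,\partial_y+z_2\,\partial_{z_1}$$
and all other Christoffel symbols zero. The linear map $\phi(t,y,z)=(-t,-y-t,-z)$ preserves it.

The geodesics define a path geometry on $\mathbb P(T\mathbb R^4)$. Its regular normal Cartan geometry is the correspondence space of the projective Cartan geometry, so the two have the same $\mathcal G$ and $\omega$ [CS, §4.4].

The lift of $\phi$ fixes $x=(0,\ell)$, where $\ell=\mathbb R\partial_y$. On
$$T_x^{-1}\cong\ell\oplus\operatorname{Hom}(\ell,\mathbb R^4/\ell)$$
it acts by $(-\mathrm{id},\mathrm{id})$, so it has type $\Sigma_J$. An $s$-symmetry at $x$ would preserve $\omega$, and so descend to a local projective transformation $\psi$ of $\mathbb R^4$ with $\psi(0)=0$ and $T_0\psi=-\mathrm{id}$. We show that no such $\psi$ exists.

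For a tangent vector $V\ne0$, the trace-free part of the operator $X\mapsto R(X,V)V$ on $\mathbb R^4/\mathbb RV$ is determined by the projective Weyl tensor. In our example the operator vanishes if $dt(V)=0$. Otherwise, identifying $\mathbb R^4/\mathbb RV$ with $\ker dt$, it equals
$$dt(V)^2\begin{pmatrix}g_y&0&0\\0&0&1\\0&0&0\end{pmatrix}.$$
So the Weyl tensor, and hence $\kappa$, vanishes nowhere. Moreover, the trace-free part is nilpotent for all $V$ exactly where $g_y=0$. Thus $\psi$ must preserve the set $\{g_y\ne0\}$ near $0$.

This set contains $(t,0,0,0)$ for every $t>0$. The first two coordinates of $\psi(t,0,0,0)$ are $(-t+o(t),\,o(t))$. For small $t$, the function $g_y$ vanishes at this point, because $h$ vanishes near $-1$. This is a contradiction. ∎
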